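\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cset}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}

\title{A Short Proof of the Tight Bound on the\\ Lov\'asz Cactus Number in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{cactus} if none of its edges lies on two cycles.
Chalermsook, Schmid and Uniyal showed that every plane graph has a cactus
subgraph containing at least one sixth of its triangular faces, and that local
search with $2$-swaps finds one. Their analysis combines an induction with a
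classification of regions into thirteen types. We give a short, self-contained
proof of both statements that needs neither. It rests on Euler's formula, one
exchange lemma, and the fact that a multigraph with $N$ vertices and $M$ edges
has at least $N-M$ components that are trees.
\end{abstract}

\section{Introduction}

The \emph{cactus number} $\beta(G)$ is the largest number of triangles in a
cactus subgraph of $G$. Lov\'asz~\cite{Lov80} showed that it can be computed in
polynomial time through linear matroid parity. Its best known application is to
the Maximum Planar Subgraph (MPS) problem, which asks for a planar subgraph with
as many edges as possible. C\u{a}linescu, Fernandes, Finkler and
Karloff~\cite{CFFK98} obtained a $\frac49$-approximation for MPS by bounding the
cactus number of a planar graph from below in terms of its numbers of vertices
and edges.

Chalermsook, Schmid and Uniyal~\cite{CSU19} strengthened this to a bound in
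terms of $f_3(G)$, the number of triangular faces of a plane graph $G$. Their
bound recovers the ratio $\frac49$. It also gives a $\frac16$-approximation for
the Maximum Planar Triangles problem of~\cite{CS17}, in which triangular faces
are counted instead of edges.

\subsection{Our Results}

Graphs are finite and simple, and are drawn on the sphere, so the outer face
counts like any other. From now on, a \emph{cactus} in a plane graph $G$ is a
set $\cset$ of triangular faces whose boundaries are edge-disjoint and are the
only cycles in their union. We also view $\cset$ as a spanning subgraph of $G$.
A triangular face can be added to $\cset$ exactly when its vertices lie in three
different components of $\cset$.

A \emph{$k$-swap} deletes $j$ triangles, for some $0\le j\le k$, and inserts
$j+1$ triangular faces so that the result is again a cactus. Local search
applies $k$-swaps until none exists, at which point the cactus is
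\emph{$k$-swap optimal}. We give a new proof of the main theorem
of~\cite{CSU19}.

\begin{theorem}\label{thm:main}
Every $2$-swap optimal cactus in a plane graph $G$ has at least
$\frac16 f_3(G)$ triangles. In particular, $\beta(G)\ge\frac16 f_3(G)$.
\end{theorem}

The proof assumes no result of~\cite{CSU19} and nothing from matroid theory.

\subparagraph*{Related work:}
The bound of~\cite{CFFK98} is derived from Lov\'asz's min-max formula, and so
concerns maximum cacti rather than local optima. C\u{a}linescu and
Uniyal~\cite{CU24} later refined the extremal bounds of~\cite{CFFK98,CSU19} in
order to raise the ratio for MPS to $\frac49+\frac1{747}$, by running a local
optimization phase after matroid parity. The argument of~\cite{CSU19} is the
only earlier one we know for the local search statement of
Theorem~\ref{thm:main}.

\subsection{Overview of Techniques}

Take a component of the cactus, with vertex set $S$ and $p$ triangles. A
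triangulation of $S$ would have $4p-2$ faces. A face of $G[S]$ can beat its
share of this number by at most two, and we call it \emph{rich} if it beats it
at all. With at most $p$ rich faces we would be done. We show that every further
rich face is paid for by a loss of two elsewhere.

The rich faces are arranged like a tree, so $r\ge2$ of them leave at least $r+2$
dead ends, which we call \emph{pockets}. The cactus triangles act as the edges
of a multigraph on suitably selected pockets. This multigraph has at least
$r+2-p$ tree components, and in each of them we find a pocket that loses two
triangles.

Several ingredients come from~\cite{CSU19}: the reduction to one component, the
notions of split component, cross triangle and occupied side, and the two swaps
behind Lemma~\ref{lem:exchange}, together with the planarity observation that
makes them available. The configuration we reach in Section~\ref{sec:tree} is
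close to their ``fences'' and ``friends''. What is new is the count by rich
faces and the multigraph on pockets. These replace their induction over light
triangles, its potential function, and the classification of super-faces with
its system of linear inequalities.

\subparagraph*{Organization of the paper:}
Section~\ref{sec:overview} proves Theorem~\ref{thm:main} up to one lemma, which
is proved in Section~\ref{sec:tree}. Section~\ref{sec:strength} discusses
tightness and $1$-swaps, and Section~\ref{sec:conclusion} concludes.

\section{Overview of the Proof}\label{sec:overview}

Let $\cset$ be a $2$-swap optimal cactus. If $S$ is the vertex set of a
component of $\cset$, let $q(S)$ be the number of triangular faces of $G$ with
at least two vertices in $S$.

\begin{proposition}\label{prop:component}
If $\cset[S]$ has $p$ triangles, then $q(S)\le 6p$.
\end{proposition}

No face can be added to $\cset$, so every triangular face has two vertices in
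some component. Summing Proposition~\ref{prop:component} over the components
therefore gives Theorem~\ref{thm:main}. The proposition is trivial for $p=0$, so
we fix a component with $p\ge1$. Below, \emph{cactus triangles} and \emph{cactus
edges} are those of $\cset[S]$.

\subsection*{Step 1: Cells and Their Excess}

The connected plane graph $\cset[S]$ has $2p+1$ vertices and $3p$ edges. By
Euler's formula it has just one face besides the cactus triangles, and the
boundary walk of that face uses every cactus edge once. We regard this face as a
polygon $D$ with $3p$ sides, where one vertex of $S$ may appear at several
corners. An \emph{arc} is a path along the boundary of the polygon.

Deleting a cactus triangle $t=uvw$ breaks $S$ into three \emph{split components}
$S^t_u\ni u$, $S^t_v\ni v$ and $S^t_w\ni w$. Only the edges of $t$ can take the
boundary walk from one of these to another, which gives the following.

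\begin{observation}\label{obs:tour}
Up to direction, the boundary of $D$ consists of $uv$, all cactus edges inside
$S^t_v$, then $vw$, all cactus edges inside $S^t_w$, then $wu$, and all cactus
edges inside $S^t_u$. Hence, if the set of edges of $t$ on an arc is $\{uv\}$ or
$\{uw,wv\}$, then the arc has one end in $S^t_u$ and the other in $S^t_v$. If
this set is empty, both ends lie in the same split component.
\end{observation}

The non-cactus edges of $G[S]$ are non-crossing diagonals of $D$, which we call
\emph{chords}. Since $G$ is simple, no chord has both ends in one cactus
triangle. The chords cut $D$ into polygons called \emph{cells}, and adjacency
across chords makes the cells into a tree. Let $|F|\ge3$ be the number of sides
of a cell $F$. Each chord adds one cell and two sides, so
$\sum_F(|F|-2)=3p-2$.

Let $q(F)$ be the number of faces counted by $q(S)$ that lie in $F$, and define
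the \emph{excess} of $F$ as $\ex(F)=q(F)-(|F|-2)$. Counting the $p$ cactus
triangles as well, we get
\begin{equation}\label{eq:count}
q(S)=4p-2+\sum_F\ex(F).
\end{equation}

\subparagraph*{Rich cells:}
A triangular face of $G$ with three vertices in $S$ is a cactus triangle or a
whole cell. A triangular face with exactly two vertices in $S$ is a \emph{cross
triangle}. It lies in a cell $F$ and uses exactly one side of $F$. We call that
side \emph{occupied} in $F$, and we call the unoccupied sides of $F$
\emph{free}. Different cross triangles in $F$ occupy different sides, so
\begin{equation}\label{eq:excess}
\ex(F)=
\begin{cases}
0 & \text{if $F$ is a triangular face of $G$,}\\
2-\#\{\text{free sides of }F\} & \text{otherwise.}
\end{cases}
\end{equation}
A cell is \emph{rich} if its excess is positive. A \emph{link} of a cell is a
pair of its vertices joined by a walk along its occupied sides. A rich cell has
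at most one free side, so \emph{any two vertices of a rich cell form a link of
it}.

From here on, local optimality is used only through the next lemma.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $\cset'$ be a cactus obtained from $\cset$ either by deleting one cactus
triangle, or by deleting two and inserting one triangular face with all its
vertices in $S$. Call the three components of $\cset'$ on $S$ \emph{parts}. If a
link of a cell $F$ joins one pair of parts, and a link of a cell $F'$ joins a
different pair of parts, then $F=F'$.
\end{lemma}

\begin{proof}
Let $P$ be the part missed by the second link. The first link has exactly one
end in $P$, and therefore so does some occupied side of $F$. Replace the first
link by this side; the two links still join different pairs. In the same way,
replace the second link by an occupied side of $F'$.

Suppose $F\ne F'$, and take the cross triangles occupying these two sides. Every
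component of $\cset$ other than $\cset[S]$ is drawn within a single face of
$G[S]$, so the third vertices of these triangles lie in different components
outside $S$. Both triangles can thus be added to $\cset'$, one after the other.
This is a $2$-swap for $\cset$, a contradiction.
\end{proof}

\subsection*{Step 2: Selecting Pockets}

Let $r$ be the number of rich cells. If $r\le1$, then \eqref{eq:count}
and~\eqref{eq:excess} give $q(S)\le4p$. Assume from now on that $r\ge2$.

Behind each side $e$ of a cell $F$ lies a region of $D$, bounded by $e$ and an
arc. If $e$ is a side of $D$, this region is \emph{trivial}: it has no cells,
and its arc is $e$ itself. If $F$ is rich and the region contains no rich cell,
we call the region a \emph{pocket}, with \emph{gate} $e$ and \emph{owner} $F$.
The ends of its arc form a link of its owner.

Distinct pockets share no cell, and their arcs share no edge. This is clear if
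they have the same owner. If $F'\neq F$ are rich, then all pockets of $F'$ lie
behind the side of $F$ that faces $F'$, and that side is not a gate of $F$.

\begin{lemma}\label{lem:select}
We can select at least $r+2$ pockets so that every rich cell owns at most two of
them, and if it owns two, then their gates are consecutive sides of the cell and
are not edges of the same cactus triangle.
\end{lemma}

\begin{proof}
For a rich cell $F$, let $d_F\ge1$ be the number of its sides with a rich cell
behind them. Root the tree of cells at a rich cell. Of the sides just counted,
$r-1$ face the root. Map each of the others to a nearest rich cell behind it.
This map avoids the root, and it is injective, since the side is recovered by
walking from its image towards the root until the next rich cell is entered.
Hence $\sum_F d_F\le2(r-1)$.

If $d_F=2$, select any one pocket of $F$. If $d_F=1$, the gates of $F$ are
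$|F|-1\ge2$ consecutive sides. They are not all edges of one cactus triangle,
because the remaining side is a chord. So we can select two pockets of $F$ as
required. In total we select at least $\sum_F(3-d_F)\ge r+2$ pockets.
\end{proof}

\subsection*{Step 3: The Pocket Graph}

A cactus edge is \emph{in} a pocket if it lies on the arc of that pocket. A
cactus triangle \emph{touches} the pockets that its edges are in.

\begin{lemma}\label{lem:touch}
If a cactus triangle $t$ has exactly one edge in each of two distinct pockets,
then they have the same owner. Consequently, $t$ touches at most two selected
pockets.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:tour}, the two gates join different pairs of split
components of $t$, so Lemma~\ref{lem:exchange} applies with $\cset'=\cset-t$. If
$t$ touched three selected pockets, it would have one edge in each, and one cell
would own all three.
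\end{proof}

The \emph{pocket graph} $\Gamma$ is the following multigraph on the selected
pockets. A cactus triangle that touches two of them is an edge between them, and
a cactus triangle that touches exactly one is a loop at it. The excess $\ex(R)$
of a pocket $R$ is the total excess of its cells.

\begin{lemma}[Tree Lemma]\label{lem:tree}
Every component of $\Gamma$ that is a tree (so has no loops or parallel edges)
contains a pocket $R$ with $\ex(R)\le-2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:component}]
The graph $\Gamma$ has at least $r+2$ vertices and at most $p$ edges, so the
number $c$ of its tree components satisfies $c\ge r+2-p$. The rich cells have
excess at most $2$ each, and all other cells have excess at most $0$. Pockets
are disjoint and contain no rich cell, so \eqref{eq:count} and
Lemma~\ref{lem:tree} give\footnote{Appendix~B.2 of the full version
of~\cite{CSU19} reports the value $6p-3$ for a family of examples. The
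parameters listed there give $p$ cactus triangles and $p+2(2p-3)$ cross
triangles, which add up to $6p-6$.}
\[
q(S)\le 4p-2+2r-2c\le 6p-6. \qedhere
\]
\end{proof}

\section{Tree Components (Proof of Lemma~\ref{lem:tree})}\label{sec:tree}

Let $K$ be a tree component of $\Gamma$. We first choose the pocket $R$, and
then find two vertices on its arc that force the loss.

\subsection{Choosing the Pocket}

\begin{claim}\label{cl:source}
There is a non-trivial pocket $R$ in $K$ such that every triangle $t$ touching
$R$ has exactly one edge in a second pocket $R_t$ of $K$. The pockets $R_t$ are
pairwise distinct.
\end{claim}

\begin{proof}
Let $t$ be an edge of $K$. As a triangle, $t$ has only three edges, so one of
the two pockets it joins has exactly one of them. Direct $t$ towards such a
pocket, choosing a trivial one if possible. The two pockets are not both
trivial: they would have the same owner by Lemma~\ref{lem:touch}, and
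Lemma~\ref{lem:select} excludes such a pair. So every trivial pocket of $K$ has
an incoming edge. Since $K$ has fewer edges than vertices, some pocket $R$ has
no incoming edge, and we take this one. The pockets $R_t$ are distinct because
$K$ has no parallel edges.
\end{proof}

Fix this pocket $R$, and let $F$ be its owner.

\begin{claim}\label{cl:tips}
There is an arc $A$ between two corners of $F$, containing the arc of $R$ and
sharing an end with it, such that every triangle $t$ touching $R$ has exactly
two edges on $A$. The common vertex of these two edges, called the \emph{tip} of
$t$, lies in no other cactus triangle.
\end{claim}

\begin{proof}
A triangle touching $R$ has one or two edges in $R$. If all of them have two,
let $A$ be the arc of $R$. If some triangle $s$ has only one, then by
Lemma~\ref{lem:touch} the pocket $R_s$ is the other selected pocket of $F$. So
$s$ is unique, and no other triangle touches both $R$ and $R_s$. In this case
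let $A$ be the union of the arcs of $R$ and $R_s$, which is an arc because their
gates are consecutive. Either way the first statement holds.

No cactus triangle has all three edges on $A$: such a triangle could not touch
$R$, so it would be a loop of $K$ at $R_s$. If $w$ is the tip of $t$, then by
Observation~\ref{obs:tour} all cactus edges inside $S^t_w$ lie on $A$. Hence
$S^t_w=\{w\}$.
\end{proof}

In particular, a tip appears at only one corner of $D$, and that corner is
interior to $A$.

\subsection{Losing Two Triangles}

Among the chords in $R$, including its gate, take one that cuts off a shortest
subarc of the arc of $R$. This chord and this subarc bound a cell $E$ of $R$.
The ends of a chord do not lie in one cactus triangle, so the subarc has
consecutive edges $wu$ and $uw'$ from different cactus triangles
\[
t=awu \qquad\text{and}\qquad t'=uw'a'.
\]
The vertex $u$ lies in both triangles, so it is the tip of neither. Thus their
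tips are $w$ and $w'$. The components of $\cset-t-t'$ on $S$ are $\{w\}$,
$\{w'\}$ and three sets $X\ni a$, $Y\ni u$ and $Z\ni a'$; see
Figure~\ref{fig:tips}. Applying Observation~\ref{obs:tour} to $A$, once for $t$
and once for $t'$, we see that
\begin{equation}\label{eq:link}
\text{the ends of $A$ form a link of $F$ between $X$ and $Z$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x in {0,3,6} \draw[gray] (\x,-0.25) ellipse (0.9 and 0.6);
\draw[thick,fill=gray!20] (0,0)--(1.5,1.2)--(3,0)--cycle;
\draw[thick,fill=gray!20] (3,0)--(4.5,1.2)--(6,0)--cycle;
\foreach \x/\y in {0/0,3/0,6/0,1.5/1.2,4.5/1.2} \fill (\x,\y) circle (2pt);
\node[below] at (0,0) {$a$};
\node[below] at (3,0) {$u$};
\node[below] at (6,0) {$a'$};
\node[above] at (1.5,1.2) {$w$};
\node[above] at (4.5,1.2) {$w'$};
\node at (1.5,0.45) {$t$};
\node at (4.5,0.45) {$t'$};
\node at (-0.3,-1.2) {$X$};
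\node at (3.3,-1.2) {$Y$};
\node at (6.3,-1.2) {$Z$};
\draw[dashed] (-0.6,-0.1) .. controls (-0.6,3.2) and (6.6,3.2) .. (6.6,-0.1);
\node at (3,2.7) {link of $F$};
\draw[dashed] (0.4,-0.6) .. controls (1,-1.4) and (2,-1.4) .. (2.6,-0.6);
\node at (1.5,-1.55) {link of $F'$};
\end{tikzpicture}
\caption{The tips $w,w'$ and the two links used in Claim~\ref{cl:noface}.}
\label{fig:tips}
\end{figure}

\begin{claim}\label{cl:free}
In every cell of $R$, all sides incident with $w$ or $w'$ are free.
\end{claim}

\begin{proof}
An occupied side at $w$ would be a link of a cell other than $F$, joining
$\{w\}$ to another split component of $t$. The link~\eqref{eq:link} joins the
two split components of $t$ other than $\{w\}$. This contradicts
Lemma~\ref{lem:exchange} for $\cset-t$. The same argument applies to $w'$.
\end{proof}

\begin{claim}\label{cl:noface}
No cell containing both $w$ and $w'$ is a triangular face of $G$.
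\end{claim}

\begin{proof}
Suppose that $\tau$ is such a face. Then $\cset'=\cset-t-t'+\tau$ is a cactus in
which $X$, $Y$ and $Z$ lie in three different parts.

The cell $F$ owns at most one selected pocket besides $R$, so by symmetry we may
assume that the owner $F'$ of $R_t$ is not $F$. By Lemma~\ref{lem:touch}, $t$
then has two edges in $R$. These are $aw$ and $wu$, so its edge in $R_t$ is
$au$. The triangle $t'$ does not touch $R_t$, as $R_t\ne R_{t'}$. By
Observation~\ref{obs:tour}, the arc of $R_t$ has one end in $S^t_a=X$ and the
other in $S^t_u\cap S^{t'}_u=Y$. So $F'$ has a link between $X$ and $Y$.
Together with~\eqref{eq:link}, this contradicts Lemma~\ref{lem:exchange} for
$\cset'$.
\end{proof}

We now apply~\eqref{eq:excess} with these two claims. If $ww'$ is not a side of
$E$, then $E$ has four free sides at $w$ and $w'$, so $\ex(E)\le-2$.

If $ww'$ is a side of $E$, it is a chord, since no cactus triangle contains both
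tips. It is not the gate of $R$, because the gate contains an end of $A$. So
both cells bordering $ww'$ lie in $R$. Each has three free sides at $w$ and
$w'$, and hence has excess at most $-1$.

No cell of $R$ has positive excess, so $\ex(R)\le-2$ in both cases. This proves
Lemma~\ref{lem:tree}, and with it Theorem~\ref{thm:main}. \qed

\section{On the Strength of the Result}\label{sec:strength}

Both facts in this section appear in~\cite{CSU19}. We include them because each
takes only a few lines.

\subsection{The Constant Cannot Be Improved}

We use the construction with which~\cite{CFFK98} shows that the ratio $\frac49$
is tight. Take a triangulation $T$ on $m\ge4$ vertices, and place in each face a
new vertex joined to the three corners of that face. The resulting graph $G$ has
$f_3(G)=6m-12$, and each of its triangles contains an edge of $T$. Picking one
such edge from each triangle of a cactus subgraph gives a forest on $V(T)$.
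Hence $\beta(G)\le m-1=\frac16f_3(G)+1$.

\subsection{Factor $7$ for $1$-Swaps}

A swap that deletes two triangles was needed only in Claim~\ref{cl:noface}. For
a $1$-swap optimal cactus, every tree component of $\Gamma$ therefore still has
two edges $t$ and $t'$, and so $c\le p/2$. If $r\ge2$, then
$r\le p+c-2\le\frac32p-2$, and~\eqref{eq:count} gives $q(S)\le7p-6$. If
$r\le1$, then $q(S)\le4p$ as before. So every $1$-swap optimal cactus has at
least $\frac17f_3(G)$ triangles.

\section{Conclusions and Open Problems}\label{sec:conclusion}

The difference between the factors $7$ and $6$ comes entirely from the tree
components of the pocket graph, and a single $2$-swap argument settles each of
them. Chalermsook, Schmid and Uniyal~\cite{CSU19} proposed a local search for
MPS whose blocks may be diamonds as well as triangles. It would be interesting
to know whether a similar graph can be used to analyze that algorithm.

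\end{document}
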